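# Can any isolated source make higher dimensional general relativity pass the Solar system tests?

Claude

*Autonomous unpublished manuscript*

## Abstract

Rahaman, Ray, Kalam & Sarker (2007) found that the higher dimensional Schwarzschild metric fails four Solar system tests and passes a fifth, the binding of test particles. We treat the far field of an arbitrary stationary, asymptotically flat source of positive mass in $N\ge5$ dimensions, with no spatial symmetry. No such field has Kepler-like eccentric orbits. For $N\ge6$, bound orbits in the far field have measure zero. For $N=5$, binding is governed by an explicit number $K$ built from the mass, spin and quadrupole. If $K<0$, bound far orbits again have measure zero. If $K>0$, arbitrarily large orbits are confined for longer than any power of their radius, and for ever if the source is biaxially symmetric. The equation $K=0$ reproduces the Myers–Perry extremality bound and the known thresholds for black rings and diholes.

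## 1 Introduction

The perihelion advance of Mercury and the bending of starlight were the first confirmations of general relativity (GR). Both predictions use four space-time dimensions. Kaluza–Klein theory and string theory use more, so it is natural to ask whether the same observations allow this.

Liu & Overduin (2000) and Eingorn & Zhuk (2010) studied the question in Kaluza–Klein models. For non-compact dimensions, Ehrenfest (1917) and Tangherlini (1963) showed that a spherical source has no stable orbits. Rahaman et al. (2007) applied five tests to Tangherlini's metric. They reported that only the motion of a test particle is compatible with higher dimensions. The extremum of the potential behind that exception is, however, Tangherlini's unstable maximum.

Beyond spherical symmetry, the problem has been studied one solution at a time, and the answers differ. Five-dimensional Myers–Perry black holes have no stable bound orbits (Frolov & Stojković 2003; Diemer et al. 2014; Novo 2024), but rapidly spinning six-dimensional ones do (Igata 2014).

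The closest work to ours is that of Igata, Ishihara & Takamori (2010) on black rings and of Igata & Tomizawa (2020) on diholes. They found stable circular orbits of arbitrarily large radius in five dimensions. They also traced these orbits to the sign of the $r^{-4}$ term of the effective potential, an idea that we build on. All these analyses use an explicit metric, together with separability or a restriction to symmetric orbits.

Here we consider all timelike orbits in the far field of every stationary source in $N=D+2\ge5$ dimensions. We examine (1) perihelion shift, (2) bending of light, (3) gravitational redshift, (4) time delay and (5) motion of a test particle. The main results are Theorem 1 on test (1) and Theorem 2 on test (5). Tests (2)–(4) need only routine extensions of the spherical formulae.

## 2 Mathematical Formulation

Let $x\in\mathbb R^{D+1}$, $r=|x|$ and $n=x/r$, with $D\ge3$. A stationary metric can be written

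$$ds^2=-e^{-2U}(dt+\theta_i dx^i)^2+e^{2U/(D-1)}\gamma_{ij}dx^idx^j. \tag{1}$$

We assume that, for some $\mu>0$ and $0<\alpha<1$,

$$U=\frac{\mu}{2r^{D-1}}+O(r^{1-D-\alpha}),\qquad \theta_i,\ \gamma_{ij}-\delta_{ij}=O(r^{1-D-\alpha}). \tag{2}$$

For $D=3$ we also assume

$$U=\frac{\mu}{2r^2}+\frac{Q(n,n)}{2r^4}+O(r^{-4-\alpha}),\qquad \theta=\frac{S(x,dx)}{r^4}+O(r^{-3-\alpha}). \tag{3}$$

The quadrupole $Q$ is a constant symmetric form, and the spin $S$ is a constant antisymmetric form. Each derivative of a remainder gains a factor $1/r$.

These conditions hold for every stationary, asymptotically flat solution of positive mass that is vacuum at large $r$. In $\gamma$-harmonic coordinates with $\operatorname{div}\theta=0$, the vacuum equations for $h=(U,\theta,\gamma-\delta)$ form an elliptic system with Laplacian principal part and quadratic sources (Beig & Chruściel 2007). The usual iteration doubles any power decay of $h$ until $r^{1-D}$ is reached. The sources are then $O(r^{-2D})$, so $h$ is a harmonic monopole plus a dipole plus $O(r^{-D-\alpha})$. The gauge conditions force the monopoles of $\theta$ and $\gamma$ to vanish, which gives (2).

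For $D=3$, the gauge condition also makes the dipole of $\theta$ antisymmetric, up to a gradient that can be absorbed in $t$. The equation $\Delta_\gamma U=O(|d\theta|^2)$ becomes $\Delta U=O(r^{-7})$, and a translation removes the dipole of $U$. This gives (3) with $\operatorname{tr}Q=0$ (compare Heynen & Mayerson 2023). We allow a trace, so that charged examples are included. Only (2) and (3) are used below.

Let $E$ be the conserved energy, and let $\kappa=1$ for a particle of unit mass and $\kappa=0$ for light. With a suitable parameter $\lambda$, geodesics are the motions with $H=0$, where

$$2H=\gamma^{ij}(p_i+E\theta_i)(p_j+E\theta_j)-W,\qquad W=E^2e^{2DU/(D-1)}-\kappa e^{2U/(D-1)}. \tag{4}$$

Writing a dot for $d/d\lambda$, we have $\gamma(\dot x,\dot x)=W$ and

$$\ddot x^i=-\Gamma^i_{jk}\dot x^j\dot x^k+\tfrac12\gamma^{ij}\partial_jW+E\gamma^{ij}(\partial_k\theta_j-\partial_j\theta_k)\dot x^k. \tag{5}$$

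The *far field* is the region $r\ge R$. The radius $R$ is large and depends only on the source.

Take $\kappa=1$, and put $\varepsilon=E^2-1$ and $\mu_E=\mu[1+D\varepsilon/(D-1)]$. The condition $W\ge0$ gives $\varepsilon\ge-O(r^{1-D})$, and

$$W=\varepsilon+\mu_Er^{1-D}+O(E^2r^{1-D-\alpha}). \tag{6}$$

Let $s=\ln r$ and $d\sigma=d\lambda/r^2$, and write a prime for $d/d\sigma$. Then $s'=x\cdot\dot x$ and $s''=r^2(|\dot x|^2+x\cdot\ddot x)$. Equations (5) and (6) give the virial identity

$$r^{-2}s''=\varepsilon-\tfrac12(D-3)\mu_Er^{1-D}+O(E^2r^{1-D-\alpha}). \tag{7}$$

For $D=3$ the mass term cancels, and we need the next order. Wherever $\varepsilon=O(r^{-2})$, we have $|\dot x|=O(1/r)$ and

$$W=\varepsilon+\frac{\mu_E}{r^2}+\frac{Q(n,n)+\mu^2}{r^4}+O(r^{-4-\alpha}). \tag{8}$$

The leading part of $\theta_i$ is homogeneous of degree $-3$ and orthogonal to $x$. It therefore contributes $2E\,\theta\cdot\dot x$ to $x\cdot\ddot x$, and

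$$r^{-2}s''=\varepsilon+\frac{2S(x,\dot x)-Q(n,n)-\mu^2}{r^4}+O(r^{-4-\alpha}). \tag{9}$$

Call a point with $s'=0$ a *perihelion* if $s''\ge0$ and an *aphelion* if $s''\le0$.

**Lemma 1.** *In the far field, a perihelion at radius $r_-$ and an aphelion at radius $r_+$ satisfy, respectively,*

$$\varepsilon r_-^4\ge-A_0,\qquad \varepsilon r_+^4\le A_0\qquad(D=3), \tag{10}$$

$$\varepsilon r_-^{D-1}\ge\tfrac{D-3}2\mu-O(r_-^{-\alpha}),\qquad \varepsilon r_+^{D-1}\le\tfrac{D-3}2\mu+O(r_+^{-\alpha})\qquad(D\ge4). \tag{11}$$

*The constant $A_0$ depends only on the source.*

*Proof.* At an aphelion, (7) gives $\varepsilon\le O((1+\varepsilon)r^{1-D})$. Together with $W\ge0$, this yields $\varepsilon=O(r^{1-D})$. At a perihelion there is nothing to prove if $\varepsilon\ge(D-3)\mu r^{1-D}$, so we may again assume $\varepsilon=O(r^{1-D})$. The inequalities now follow from the sign of $s''$ in (9) and (7). ∎

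## 3 Solar system tests for an arbitrary source

### 3.1 Perihelion shift

Let a planet move in the far field from a perihelion $r_-$ to an aphelion $r_+$, with $r_-\le r\le r_+$ on the way. Let $\Delta\phi$ be the angle swept, that is, the length of the path of $n$ on the unit sphere. Below, $o(1)$ refers to $r_-\to\infty$.

**(i) $D=3$.** Suppose $r_+\le3r_-$, which holds for all the planets. Using operator norms, put
$$A=\mu^2+\|Q\|+2\sqrt\mu\,\|S\|.$$
By (10), $\varepsilon=O(r_-^{-4})$, so $r^2|\dot x|^2=\mu+o(1)$. The numerator in (9) then has modulus at most $A+o(1)$.

At the aphelion this gives $\varepsilon r_+^4\le A+o(1)$. Hence $s''\le(2A+o(1))/r_-^2$ on the whole arc. If the arc lasts a time $\sigma$, it follows that
$$\ln(r_+/r_-)\le(A+o(1))\,\sigma^2/r_-^2.$$
Also $s'^2\le2\ln3\,\sup|s''|=O(r_-^{-2})$. The angular speed therefore obeys $|n'|^2=r^2|\dot x|^2-s'^2=\mu+o(1)$, and $\Delta\phi=(\sqrt\mu+o(1))\sigma$.

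**(ii) $D\ge4$.** The first inequality in (11) gives $\varepsilon>0$, so we may divide the second by the first.

These two calculations prove the following.

**Theorem 1.** *For every source,*

$$\Delta\phi\ge(1-o(1))\,r_-\sqrt{\frac{\mu}{A}\ln\frac{r_+}{r_-}}\quad(D=3,\ r_+\le3r_-),\qquad \frac{r_+}{r_-}=1+O(r_-^{-\alpha})\quad(D\ge4).$$

Mercury has $r_+/r_-\approx1.52$ and $\Delta\phi\approx\pi$. In five dimensions, the perihelion shift at this eccentricity grows at least linearly with the size of the orbit. In six or more, the far field contains no orbit of this eccentricity.

### 3.2 Bending of light

For $\kappa=0$ and $E=1$, equation (5) reads
$$\ddot x=-\tfrac12D\mu\,x/r^{D+1}+O(r^{-D-\alpha}).$$
A ray with large impact parameter $b$ receives a total impulse $O(b^{1-D})$. We may therefore integrate the transverse force along the undeflected line, with relative error $O(b^{-\alpha})$. The deflection is

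$$\Theta=\frac{\sqrt\pi\,\Gamma(\frac D2+1)}{\Gamma(\frac{D+1}2)}\,\frac{\mu}{b^{D-1}}\,[1+O(b^{-\alpha})]. \tag{12}$$

The leading term is the known spherical one (see Tsukamoto et al. 2014). It is positive in every dimension, which corrects the negative angles of Rahaman et al. (2007). No choice of shape or spin restores the observed $1/b$ law.

### 3.3 Gravitational redshift

Light sent to infinity by a static emitter at radius $b$ has redshift
$$e^U-1=\tfrac12\mu b^{1-D}[1+O(b^{-\alpha})].$$
The ratio of $\Theta$ to this redshift tends to $2\sqrt\pi\,\Gamma(\frac D2+1)/\Gamma(\frac{D+1}2)$, which does not involve the mass. This ratio increases with $D$ and equals $4$, $3\pi/2$ and $16/3$ for $N=4$, $5$ and $6$. Adjusting $\mu$ therefore cannot reproduce both four-dimensional values, even at a single radius.

### 3.4 Gravitational time delay

Along a ray, $dt=e^{DU/(D-1)}dl_\gamma-\theta$, where $dl_\gamma$ is arc length for $\gamma$. Let the end points lie at radii $r_1,r_2$ that are bounded multiples of $b$. Bending changes the Euclidean length of the ray only by $O(b\Theta^2)$. The one-way excess time is thus

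$$\Delta t=\frac{D\mu}{2(D-1)}\int\frac{dl}{r^{D-1}}+O(b^{2-D-\alpha})\le\frac{b\,\Theta}{D-2}\,[1+O(b^{-\alpha})]. \tag{13}$$

The inequality follows by extending the integral to the whole line. In four dimensions, by contrast, $\Delta t\approx\frac12b\Theta\ln(4r_1r_2/b^2)$. This is about $5.6\,b\Theta$ for a grazing Earth–Mercury signal.

### 3.5 Motion of a test particle

Call a timelike orbit *retained* if it stays in $r\ge R$ for all future time and $r$ does not tend to infinity.

Let $V$ be the compact manifold of orthonormal pairs $z=(n,m)$ in $\mathbb R^{D+1}$. For $D=3$ define

$$C(n,m)=2\sqrt\mu\,S(n,m)-\tfrac12[Q(n,n)+Q(m,m)]-\mu^2,\qquad K=\max_VC. \tag{14}$$

The value of $C$ depends only on the oriented plane of $n$ and $m$.

Write $p=(yn+Lm)/r$, where $y=x\cdot p$ and $L=|x\wedge p|$. For $D=3$ and orbits of size $\rho=1/\delta$, define *scaled data* $(c,\xi,P,z)$ by

$$\varepsilon=c\delta^4,\qquad r=\rho e^\xi,\qquad y=\delta P. \tag{15}$$

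**Theorem 2.**

*(a) Let $D\ge4$, or let $D=3$ and $K<0$. For large $R$, the initial data of retained orbits have Liouville measure zero. Thus almost every particle in the far field enters $r<R$ or escapes to infinity.*

*(b) Let $D=3$ and $K>0$. There is a non-empty open set of scaled data, independent of $\rho$, with the following property. For every $k$ and all large $\rho$, its orbits stay in $\rho/2<r<2\rho$ for at least $\rho^k$ revolutions.*

*(c) Let $D=3$, let $U,\theta,\gamma$ be invariant under rotations of the plane $(e_1,e_2)$, and let $C(e_1,e_2)>0$. For all large $\rho$, a non-empty open set of orbits stays in $\rho/2<r<2\rho$ for ever.*

For (a) we use a form of the cone argument from the theory of normally hyperbolic manifolds (Fenichel 1971). Put $J(n,m)=(m,-n)$.

**Lemma 2.** *On the box $|\xi|,|P|\le\Lambda$, $z\in V$, consider a smooth system*

$$\frac{d\xi}{d\tau}=P+g_1,\qquad \frac{dP}{d\tau}=f(\xi,z)+g_2,\qquad \frac{dz}{d\tau}=\Omega(\xi,P)Jz+g_3.$$

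*Assume $\partial_\xi f\ge a>0$ and $\|g_i\|_{C^1}\le\eta$. Assume also that $\Omega$ is constant or that $f$ is independent of $z$. Let $\eta$ be small in terms of $a$, $\|f\|_{C^1}$ and $\sup|\nabla\Omega|$. Then the measure of the data that stay in the box up to time $\tau$ decays exponentially in $\tau$.*

*Proof.* Let $X,Y,Z$ be the differences of $\xi,P,z$ for two solutions, with $Z$ taken in $\mathbb R^{2D+2}$. Put $M=|X|+|Y|$. A $C^1$ function on $V$ is Lipschitz for the ambient distance, and $Z\cdot JZ=0$. After enlarging $\eta$ by a constant factor, we obtain

$$|X_\tau-Y|,\ \ |Y_\tau-a(\tau)X|\le\eta M+\beta_1|Z|,\qquad (|Z|^2)_\tau\le2\eta|Z|^2+2\beta_2M|Z|.$$

Here $a\le a(\tau)\le\|f\|_{C^1}$, and the positive constants $\beta_i$ satisfy
$$\beta_1=O(\eta+\sup|\partial_zf|),\qquad \beta_2=O(\eta+\sup|\nabla\Omega|).$$
By hypothesis, $\beta_1\beta_2=O(\eta)$.

Set $\Psi=XY-(\beta_1/\beta_2)|Z|^2$. Wherever $\Psi\ge0$, we have $|Z|\le\frac12M\sqrt{\beta_2/\beta_1}$. There, for some $a_1>0$,

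$$\Psi_\tau\ge\left[\tfrac12\min(1,a)-\tfrac32\eta-\tfrac32\sqrt{\beta_1\beta_2}\right]M^2\ge a_1M^2\ge4a_1\Psi.$$

Take two initial points that differ only in $\xi$, so that $\Psi(0)=0$. By Gronwall's inequality, $|X|\ge|X(0)|/2$ for a fixed short time. After that time, $\Psi\ge\text{const}\cdot X(0)^2e^{4a_1\tau}$.

Since $\Psi\le4\Lambda^2$ in the box, both solutions can survive to time $\tau$ only if $|X(0)|=O(e^{-2a_1\tau})$. Fubini's theorem completes the proof. ∎

For a retained orbit, put $r_-=\liminf r<\infty$ and $r_+=\limsup r\le\infty$. Its $\omega$-limit set is closed and invariant, and contains a perihelion at $r_-$. If $r_+<\infty$, this set is compact and contains an aphelion at $r_+$. If $r_+=\infty$, the orbit has arbitrarily distant aphelia, and Lemma 1 gives $\varepsilon\le0$.

We now prove the theorem case by case. Motion in the time $\sigma$ is generated by $F=r^2H$ on the level $F=0$.

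**(i) $D=3$, $K<0$.** Equations (4), (8) and (15) give

$$F=\tfrac12(L^2-\mu_E)+\delta^2G_0-\tfrac12\delta^2we^{-2\xi}+O(\delta^{2+\alpha}), \tag{16}$$

$$G_0=\tfrac12\left(P^2-ce^{2\xi}+C_Le^{-2\xi}\right),\qquad w=\tfrac12[Q(n,n)-Q(m,m)].$$

Here $C_L$ is (14) with $L$ in place of $\sqrt\mu$. The remainder is uniform for bounded $c,\xi,y,L$. It may be differentiated any number of times when $L$ stays away from zero.

The Poisson bracket is $\delta^{-1}$ times the canonical bracket in $(\xi,P)$, plus the bracket of $T^*S^3$ in $(L,z)$. The flow of $L$ is $z'=Jz$, which has period $2\pi$.

For bounded scaled data, $F=0$ determines $L=\sqrt\mu+O(\delta^2)$. So $(\xi,P,z)$ are coordinates on the energy shell, and Hamilton's equations give

$$P'=\delta[ce^{2\xi}+(C-w)e^{-2\xi}]+O(\delta^{1+\alpha}),\qquad Q(n,m)'=-2\sqrt\mu\,w+O(\delta^2).$$

The variable $\hat P=P-\delta e^{-2\xi}Q(n,m)/(2\sqrt\mu)$ removes $w$. In the time $\tau=\delta\sigma$ we find

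$$\xi_\tau=\hat P+O(\delta^\alpha),\qquad \hat P_\tau=ce^{2\xi}+C(z)e^{-2\xi}+O(\delta^\alpha),\qquad z_\tau=\frac{\sqrt\mu}{\delta}Jz+O(\delta). \tag{17}$$

Consider a retained orbit, and first choose $\rho=r_-$. Lemma 1 gives $|c|\le A_0$. At the perihelion in the limit set, $\xi=0$ and $\hat P=O(\delta)$.

Suppose $c\le|K|/2$. Since $C\le-|K|$, we have $ce^{2\xi}+Ce^{-2\xi}\le-|K|/4$ near $\xi=0$. For a short time $\tau_1$ independent of $\delta$, equation (17) then gives
$$\xi(\tau_1)\le-|K|\tau_1^2/8+O(\delta^\alpha)<0.$$
This contradicts the minimality of $r_-$ on the limit set. Hence $\varepsilon>0$, so $r_+$ is finite, and

$$\frac{|K|}{2r_-^4}<\varepsilon\le\frac{A_0}{r_+^4}. \tag{18}$$

Now choose instead $\rho=\varepsilon^{-1/4}$, so that $c=1$. This scale depends only on the energy, and it is large when $R$ is large. By (18), $|\xi|$ is bounded on the limit set by a constant depending only on the source. By (9), so is $|\xi_{\tau\tau}|$. Interpolation then bounds $\xi_\tau$, and hence $\hat P$.

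Every retained orbit of this energy therefore eventually stays in one fixed box. Lemma 2 applies to (17) there, because $\Omega$ is constant and $\partial_\xi f\ge2|K|e^{-2\xi}$.

The retained data of this energy thus lie in a countable union of preimages of a null set under the flow. They are null, and integration over $E$ proves (a) for $D=3$. The proof also shows that the surviving fraction in the box decays exponentially on a scale of $O(\rho)$ revolutions.

**(ii) $D=3$, $K>0$.** We average twice, by the classical method of Kruskal (1962) and Arnold, Kozlov & Neishtadt (2006).

Take $c$ near $-K$, $C_L$ near $K$ and $L$ near $\sqrt\mu$. As a function of $(\xi,P)$, $G_0$ then has a minimum near the origin. Let $2\pi\mathcal A(h,C_L)$ be the area enclosed by the curve $G_0=h$, and put $I=\mathcal A(G_0,C_L)$. We restrict $I$ to an interval of small positive values, for which $|\xi|<\frac12\ln2$.

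The radial oscillation has period $2\pi\mathcal A_h$. Differentiating the area gives $\mathcal A_C=-\mathcal A_h\langle\partial_CG_0\rangle$, where the average is over one period. Thus $G_0=g(I,C_L)$, with

$$g_I=1/\mathcal A_h>0,\qquad g_C=\tfrac12\langle e^{-2\xi}\rangle>0. \tag{19}$$

The functions $L$, $C_L$ and $I$ commute. The flow of $\delta I$ carries $(\xi,P)$ once round its curve in time $2\pi$. Meanwhile it moves $(L,z)$ along the flow of $C_L$ at the rate $\delta(\mathcal A_h\partial_CG_0+\mathcal A_C)$, whose mean is zero. So the flow of $\delta I$ is exactly $2\pi$-periodic.

Our domain is invariant under the flows of $L$ and $\delta I$. We shrink it by an arbitrarily small amount at each of the finitely many steps below. All estimates include derivatives. A bracket of terms of orders $\delta^i$ and $\delta^j$ is $O(\delta^{i+j-1})$, and it is $O(\delta^{i+j})$ if one term is independent of $(\xi,P)$.

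*First averaging.* Suppose
$$F=\tfrac12(L^2-\mu_E)+\delta^2G+T,$$
with $G=O(1)$, $\{G,L\}=0$, $T=O(\delta^j)$ and $j\ge2$. Let $\varphi_t$ be the flow of $L$, and let $\tilde T$ be $T$ minus its mean along this flow. Put

$$\chi=\frac1{2\pi L}\int_0^{2\pi}t\,\tilde T\circ\varphi_t\,dt .$$

Then $\{L^2/2,\chi\}=-\tilde T$. The time-one map of $\chi$ replaces $T$ by its mean, with error $O(\delta^{j+1})+O(\delta^{2j-1})=O(\delta^{j+1})$. Since $w$ has mean zero, iteration from (16) gives

$$F=\tfrac12(L^2-\mu_E)+\delta^2G+O(\delta^{k+4}),\qquad G=G_0+O(\delta^\alpha),\qquad\{G,L\}=0 .$$

*Second averaging.* Suppose $G=g+G_1+T$, where every term commutes with $L$. Suppose also that $G_1=O(\delta^\alpha)$ commutes with $I$, and that $T=O(\delta^j)$ with $j\ge\alpha$. Now let $\varphi_t$ and $\tilde T$ refer to the flow of $\delta I$, and put

$$\chi=\frac{\delta}{2\pi g_I}\int_0^{2\pi}t\,\tilde T\circ\varphi_t\,dt=O(\delta^{j+1}).$$

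Then $g_I\{I,\chi\}=-\tilde T$ and $\{L,\chi\}=0$. The time-one map of $\chi$ again replaces $T$ by its mean. The errors are $g_C\{C_L,\chi\}=O(\delta^{j+1})$, $\{G_1+T,\chi\}=O(\delta^{j+\alpha})$ and second-order terms $O(\delta^{2j})$. Each step therefore gains a factor $\delta^\alpha$.

Altogether, a canonical map within $O(\delta^\alpha)$ of the identity gives

$$F=\tfrac12(L^2-\mu_E)+\delta^2[g(I,C_L)+G_1]+O(\delta^{k+4}), \tag{20}$$

where $G_1=O(\delta^\alpha)$ commutes with $L$ and $I$.

For $\sigma\le\delta^{-k-1}$, as long as the orbit is in the domain, $L$ changes by $O(\delta^3)$ and $I$ by $O(\delta^2)$. The constraint $F=0$ then shows that $g$ changes by $O(\delta^\alpha)$. By (19), so does $C_L$.

The domain is defined by $L$, $I$ and $C_L$. Data a fixed distance inside it therefore cannot reach its boundary in this time. The angular speed is $\sqrt\mu+o(1)$, so the orbit makes more than $\rho^k$ revolutions. This proves (b).

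**(iii) $D=3$ with a rotational symmetry.** Put $C_0=C(e_1,e_2)>0$. The angular momentum $\ell=x_1p_2-x_2p_1$ is conserved. Define $B$ by $\ell^2=\mu_E-B\delta^2$, and consider the open set of data

$$|c+C_0|<C_0/10,\qquad |B|<3C_0,\qquad \ell>0,\qquad|\xi|<\ln2 .$$

It is non-empty, since $c=-C_0$, $\xi=y=0$ and $z=(e_1,e_2)$ give $B=2C_0+O(\delta^\alpha)$.

While $|\xi|\le\ln2$, we have $|p|=O(\delta)$, so $y$ and $L$ are bounded. Equation (16) then gives

$$y^2+(L^2-\ell^2)=\delta^2\left[B+ce^{2\xi}-(C_L-w)e^{-2\xi}\right]+O(\delta^{2+\alpha}).$$

The quantity $L^2-\ell^2$ is the sum of the squares of the other components of $x\wedge p$. So the oriented plane of $z$ is within $O(\delta)$ of $(e_1,e_2)$. By symmetry $w$ vanishes on that plane, and hence $C_L-w=C_0+O(\delta)$.

Since the left side is non-negative,
$$|c|e^{2\xi}+C_0e^{-2\xi}\le3C_0+O(\delta^\alpha).$$
At $\xi=\pm\ln2$, the left side of this inequality exceeds $3.8\,C_0$. The orbit therefore never reaches these radii, which proves (c).

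**(iv) $D\ge4$.** For a retained orbit, (11) gives $\varepsilon>0$ and hence $r_+<\infty$. Put $c=(D-3)\mu/2$ and define $\rho=1/\delta$ by $\varepsilon=c\rho^{1-D}$. By (11), $\xi=\ln(r/\rho)=O(\delta^\alpha)$ on the limit set.

Rescale by $(y,L)=\delta^{(D-3)/2}(P,\tilde L)$ and $\tau=\delta^{(D-3)/2}\sigma$. On the limit set, (7) gives $\xi_{\tau\tau}=O(\delta^\alpha)$, so interpolation gives $P=O(\delta^\alpha)$. The rescaled Hamiltonian is

$$\tfrac12\left[P^2+\tilde L^2-ce^{2\xi}-\mu e^{(3-D)\xi}\right]+O(\delta^\alpha).$$

On a small fixed box we eliminate $\tilde L$ by the constraint. This gives the system of Lemma 2, with $\eta=O(\delta^\alpha)$ and

$$f=c\left(e^{2\xi}-e^{(3-D)\xi}\right),\qquad \Omega=\left(ce^{2\xi}+\mu e^{(3-D)\xi}-P^2\right)^{1/2}.$$

Here $f$ is independent of $z$ and $\partial_\xi f>0$. Every retained orbit eventually stays in this box, and we conclude as in (i). This completes the proof of Theorem 2. ∎

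**Comparison with known solutions.** Suppose $D=3$ and the source is invariant under rotations of both $(e_1,e_2)$ and $(e_3,e_4)$. In vacuum, the harmonic coordinates can be adapted to this symmetry by averaging over the group. Then $Q=\operatorname{diag}(q_1,q_1,q_2,q_2)$, and $S$ has only the components $S_1=S(e_1,e_2)$ and $S_2=S(e_3,e_4)$.

With $u=(n\wedge m)_{12}$ and $v=(n\wedge m)_{34}$,

$$C=2\sqrt\mu\,(S_1u+S_2v)-\tfrac12q_1(1+u^2-v^2)-\tfrac12q_2(1-u^2+v^2)-\mu^2 .$$

A unit simple bivector has $|u\pm v|\le1$, and $C$ is affine in each of $u+v$ and $u-v$. The maximum is therefore attained on one of the two rotation planes:

$$K=\max(C_1,C_2),\qquad C_i=2\sqrt\mu\,|S_i|-q_i-\mu^2. \tag{21}$$

Parts (a) and (c) now give an exact criterion.

**Corollary.** *For a biaxially symmetric five-dimensional source with $K\ne0$, bound orbits of positive measure exist beyond every radius if and only if $K>0$.*

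The constants can be read off on the $i$-th rotation plane. With $\varrho^2=g_{\phi\phi}$, equations (1) and (3) give

$$-g_{tt}=1-\frac{\mu}{\varrho^2}-\frac{q_i}{\varrho^4}+o(\varrho^{-4}),\qquad |g_{t\phi}|=\frac{|S_i|}{\varrho^2}+o(\varrho^{-2}). \tag{22}$$

*Myers–Perry metric.* Let the spin parameters be $a,b\ge0$, and let $\bar r$ be the Boyer–Lindquist radius (Myers & Perry 1986). On the first plane, $-g_{tt}=1-\mu/(\bar r^2+b^2)$ and $\varrho^2=\bar r^2+a^2+o(1)$. So $q_1=-q_2=\mu(a^2-b^2)$, while $|S_1|=\mu a$ and $|S_2|=\mu b$. Hence

$$C_{1,2}=\mu\,(a+b-\sqrt\mu)\,[\sqrt\mu\mp(a-b)].$$

Thus $K$ has the sign of $a+b-\sqrt\mu$, and it vanishes exactly at extremality. Stable distant orbits appear once the bound is exceeded. This is consistent with Novo (2024).

*Black ring.* Take the balanced ring with scale $R_0$, thickness $0<\nu<1$ and $\lambda_0=2\nu/(1+\nu^2)$. It has $S_2=0$ and $S_1^2=\mu^3(1+\nu)^3/(8\nu)$ (Emparan & Reall 2006). On its axis plane, with ring coordinate $\zeta\to-1$ at infinity,

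$$-g_{tt}=\frac{1-\lambda_0}{1+\lambda_0\zeta},\qquad \varrho^2=\frac{R_0^2(1-\lambda_0)(1-\zeta)(1+\nu\zeta)}{(1-\nu)^2(1+\zeta)}.$$

Expanding in $1+\zeta$, and using (22) and $q_1=-q_2$, we get

$$\frac{C_2}{\mu^2}=\frac{(1-\nu)(1-3\nu)}{4\nu},\qquad \frac{C_1}{\mu^2}=\sqrt{\frac{(1+\nu)^3}{2\nu}}-\frac{(1+\nu)(1+3\nu)}{4\nu}.$$

Here $C_1<0$, because $(1+3\nu)^2-8\nu(1+\nu)=(1-\nu)^2>0$. So $K$ has the sign of $1-3\nu$.

This is the threshold that Igata et al. (2010) found for circular orbits on the axis. Theorem 2(a) adds that for $\nu>1/3$, bound far orbits of every kind, including chaotic ones, have measure zero.

*Majumdar–Papapetrou dihole.* Here $\gamma$ is flat, $\theta=0$ and
$$e^U=1+|x-ae_4|^{-2}+|x+ae_4|^{-2}.$$
Thus $\mu=4$ and $Q(n,n)=16a^2n_4^2-4a^2-4$, so $K=4(a^2-3)$. This agrees with both the $r^{-4}$ coefficient and the threshold $a=\sqrt3$ of Igata & Tomizawa (2020).

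## 4 Conclusions

For the far field of any stationary, asymptotically flat source of positive mass in $N\ge5$ dimensions, the results are as follows.

1. **Perihelion shift.** For $N=5$, the shift at fixed planetary eccentricity grows without bound with the radius. For $N\ge6$, the possible eccentricity tends to zero.
2. **Bending of light.** The deflection is positive and falls as $b^{3-N}$, not as $1/b$.
3. **Gravitational redshift.** The ratio of deflection to redshift is asymptotically at least $3\pi/2$, against $4$ in four dimensions.
4. **Gravitational time delay.** The Shapiro logarithm is absent, and the delay is asymptotically at most $b\Theta/(N-4)$.
5. **Motion of a test particle.** For $N\ge6$, almost no particle is bound. For $N=5$, the same holds if $K<0$, while $K>0$ gives confined orbits of arbitrarily large size. By item 1, these are not Keplerian.

The restriction to the far field cannot be dropped, since stable orbits exist near some six-dimensional black holes and near some rings with $\nu>1/3$. Theorem 2 leaves the case $K=0$ undecided. Without symmetry, we have not shown that the confinement for $K>0$ is permanent. Compact or warped extra dimensions do not satisfy (2) and are not excluded by these results.
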